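\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsfonts, amssymb, amsmath}

\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\pr}[2]{\langle #1 , #2 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On non-central sections of a cube and second moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Volume, non-central section, cube, polydisc, log-concave function}
\subjclass[2020]{Primary: 52A38, 52A40. Secondary: 52A20}

\begin{abstract}
Let $F$ be an affine subspace of $\R^n$ of codimension $d$ which meets the ball inscribed in the cube $Q_n$ of volume one. K\"onig and Rudelson proved that the volume of $Q_n \cap F$ has a positive lower bound depending on $d$ alone. We give a short proof of this theorem by computing a second moment on the level sets of the section function. The bound obtained is explicit and exponential in $d$, and the same argument covers the polydisc. For hyperplanes, it yields the constants $\frac17$ in the real case and $\frac1{10}$ in the complex case.
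\end{abstract}

\maketitle

\section{Introduction and main results}

The volume of a central section of the unit cube is controlled by its codimension $d$. It is at least $1$ by a theorem of Vaaler \cite{Va}, and at most $2^{d/2}$ by a theorem of Ball \cite{B}. We refer to Nayar and Tkocz \cite{NT} for a survey of such estimates. When the subspace is moved away from the origin, the upper bound persists, but the section can become empty as soon as the distance exceeds $1/2$. K\"onig and Rudelson \cite{KR} showed that up to this critical distance there is a positive lower bound depending only on $d$. Their proof distinguishes several cases according to the position of the subspace, and combines the Fourier transform, the theorems of Vaaler and Ball, and the Berry--Esseen theorem. By a separate method, based on tail estimates for sums of random vectors on spheres, they obtained the explicit bounds $0.06011$ and $0.03789$ for hyperplane sections of the cube and of the polydisc.

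For hyperplanes, other approaches are known. A dimension-free bound in the real case appears already in Bobkov and Chistyakov \cite{BC}. Melbourne, Tkocz and Wyczesany \cite{MTW} raised the real constant to $\sqrt6 e^{-\sqrt6} \simeq 0.21$ by proving a sharp inequality for even log-concave densities on the line. Jakimiuk, Murawski and Nayar \cite{JMN} extended that inequality to smaller distances. Both papers use localization followed by an analysis of a two-parameter family of densities. The treatment of the polydisc is also shortened in \cite{MTW}, but it still rests on the tail estimates of \cite{KR}. For $d \ge 2$, we know of no earlier proof besides the original one.

In this paper, we treat all codimensions and both fields by one elementary argument. We first fix the notation. Let $\K \in \{\R,\C\}$ and $k=\dim_\R \K$. Denote the Euclidean norm by $|\cdot|$, and set
\[
 Q_n:=\{x \in \K^n \mid \norm{x}_\infty \le \alpha\}, \qquad
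 \alpha=\begin{cases} 1/2, & \K=\R, \\ 1/\sqrt{\pi}, & \K=\C, \end{cases}
\]
so that $\vol_{kn}(Q_n)=1$. Subspaces and codimensions are taken over $\K$. Finally, put
\[
 \tau_m:=\sqrt{(m+1)(m+2)}<m+\tfrac32 .
\]

\begin{theorem} \label{thm: main}
Let $0<d<n$ and $m=kd$. If $F \subset \K^n$ is an affine subspace of codimension $d$ at distance at most $\alpha$ from the origin, and $E$ is the linear subspace parallel to $F$, then
\[
 \vol_{kn-m}(Q_n \cap F) \ge e^{-\tau_m} \vol_{kn-m}(Q_n \cap E)
 \ge \exp\left(-\tau_m-\frac{\pi m}{12}\right).
\]
\end{theorem}

For $\K=\R$, this is \cite[Theorem 1.1]{KR} with an explicit constant. Vaaler's theorem would remove the term $\pi m/12$ in this case, but we will not need it.

For hyperplanes, a few more lines give better constants. If $a \in \K^n$ is a unit vector, write, as in \cite{KR},
\[
 A_\K(a,1):=\vol_{kn-k}\{x \in Q_n \mid \pr{x}{a}=\alpha\}.
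\]

\begin{theorem} \label{thm: hyperplane}
For every $n \ge 2$ and every unit vector $a \in \K^n$,
\[
 \frac17< \exp(-6^{1/3}) \le A_\R(a,1) \le 1, \qquad
 \frac1{10}< \exp(-24^{1/4}) \le A_\C(a,1) \le 1 .
\]
\end{theorem}

This contains \cite[Theorem 1.2]{KR} and improves both of its lower bounds. The real constant remains below that of \cite{MTW}.

Theorem \ref{thm: main} is proved in Section \ref{sec: all}. It asserts that a certain level set of the section function, which is a log-concave density, contains a ball of radius $\alpha$. Statements of this kind with a smaller radius are well known, see Lov\'asz and Vempala \cite[Section 5]{LV}, Klartag \cite[Lemma 5.4]{Kl}, and Brazitikos, Giannopoulos, Hmadi and Tziotziou \cite[Section 3]{BGHT}. For a density with identity covariance, the last paper obtains the radius $1/3$. In this normalization we need the largest possible radius, $\sqrt3$, so no constant factor may be lost. We therefore write the density as a mixture of the uniform distributions on all of its level sets, and apply a sharp second moment bound to each of them. The use of second moments to bound the inradius of a single convex body is classical, cf.\ Kannan, Lov\'asz and Simonovits \cite{KLS}. Here the triangle inequality in $L_2$ combines these bounds without loss in the radius. In Section \ref{sec: hyperplane}, we add H\"older's inequality to derive Theorem \ref{thm: hyperplane}.

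\section{Sections of arbitrary codimension} \label{sec: all}

We rely on two textbook facts. By the Brunn--Minkowski inequality, the volume of the intersection of a compact convex set with a translate of a fixed subspace is a log-concave function of the translation vector. By the separation theorem, a lower semicontinuous convex function with values in $[0,\infty]$ is the supremum of its affine minorants \cite[Theorem 12.1]{R}.

Let $E$ be as in Theorem \ref{thm: main}. The space $E^\perp$ has real dimension $m$, and
\[
 f(y):=\vol_{kn-m}\big(Q_n \cap (E+y)\big), \qquad y \in E^\perp,
\]
is the density of the orthogonal projection $X$ onto $E^\perp$ of a random vector $\xi$ uniformly distributed in $Q_n$. The average of $|z|^2$ over $\{z \in \K \mid |z| \le b\}$ equals $\kappa b^2$, where $\kappa:=k/(k+2)$. Since the coordinates of $\xi$ are independent and centered,
\begin{equation} \label{eq: variance}
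 \E|\pr{X}{u}|^2=\E|\pr{\xi}{u}|^2=\kappa \alpha^2 |u|^2, \qquad u \in E^\perp .
\end{equation}

Call a set or a function \emph{symmetric} if it is invariant under $y \mapsto \omega y$ for all $\omega \in \K$ with $|\omega|=1$. The function $f$ is symmetric and log-concave, so it is maximal at $0$. It is upper semicontinuous by Fatou's lemma, because $Q_n$ is compact. Hence
\[
 f=f(0)e^{-\varphi},
\]
where $\varphi: E^\perp \to [0,\infty]$ is symmetric, convex and lower semicontinuous, and $\varphi(0)=0$. The level sets $L_t:=\{y \in E^\perp \mid \varphi(y) \le t\}$ are symmetric, convex and compact, and
\begin{equation} \label{eq: layers}
 f(y)=f(0)\int_0^\infty \mathbf{1}_{L_t}(y)\, e^{-t}\,dt .
\end{equation}
Integrating over $y$, we see that $f(0)\vol_m(L_t)e^{-t}$ is a probability density on $(0,\infty)$. Let $T$ be a random variable with this density, and write $\norm{T}_2=(\E T^2)^{1/2}$.

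The next two lemmas are standard instances of Chebyshev's integral inequality. Both follow from the observation that
\begin{equation} \label{eq: Chebyshev}
 (s^2-c^2)\,g(s) \le (s^2-c^2)\,g(c)
\end{equation}
whenever $g$ is non-increasing and $s,c \ge 0$ lie in its domain.

\begin{lemma} \label{lem: level}
We have $\norm{T}_2 \le \tau_m$.
\end{lemma}

\begin{proof}
As $\varphi$ is convex and $\varphi(0)=0$, the sets $t^{-1}L_t$ decrease with $t$. Thus $g(t):=t^{-m}\vol_m(L_t)$ is non-increasing, and by \eqref{eq: Chebyshev},
\begin{align*}
 \E T^2-\tau_m^2
 &=f(0)\int_0^\infty (t^2-\tau_m^2)\,g(t)\,t^m e^{-t}\,dt \\
 &\le f(0)\,g(\tau_m)\big((m+2)!-\tau_m^2\, m!\big)=0 . \qedhere
\end{align*}
\end{proof}

\begin{lemma} \label{lem: moment}
Let $L \subset E^\perp$ be a non-empty symmetric compact convex set, and let $u \in E^\perp$. If $|\pr{y}{u}| \le b$ for all $y \in L$, then
\[
 \int_L |\pr{y}{u}|^2\,dy \le \kappa b^2 \vol_m(L).
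\]
\end{lemma}

\begin{proof}
We may assume that $|u|=1$. For $z \in \K$, let $g(z):=\vol_{m-k}\{y \in L \mid \pr{y}{u}=z\}$, where $\vol_0$ is the counting measure. This function is symmetric and log-concave, hence non-increasing in $|z|$. By \eqref{eq: Chebyshev} with $c=\sqrt{\kappa}\, b$,
\[
 \int_L \big(|\pr{y}{u}|^2-c^2\big)\,dy
 =\int_{|z| \le b} (|z|^2-c^2)\,g(|z|)\,dz
 \le g(c)\int_{|z| \le b} (|z|^2-c^2)\,dz=0 . \qedhere
\]
\end{proof}

We now apply this bound to all level sets at once.

\begin{proposition} \label{prop: main}
If $x \in E^\perp$ and $|x| \le \alpha$, then $f(x) \ge f(0)\exp(-\norm{T}_2)$.
\end{proposition}

\begin{proof}
Let $\ell(y)=\re\pr{y}{u}-b$, with $u \in E^\perp$, be an affine minorant of $\varphi$. Then $b \ge 0$, since $\varphi(0)=0$. On $L_t$ we have $\re\pr{y}{u} \le b+t$, and so $|\pr{y}{u}| \le b+t$ by symmetry. Therefore \eqref{eq: variance}, \eqref{eq: layers} and Lemma \ref{lem: moment} give
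\[
 \kappa\alpha^2|u|^2
 =f(0)\int_0^\infty \left(\int_{L_t}|\pr{y}{u}|^2\,dy\right) e^{-t}\,dt
 \le \kappa \E(b+T)^2 .
\]
Hence $\alpha|u| \le \norm{b+T}_2 \le b+\norm{T}_2$, and
\[
 \ell(x) \le \alpha|u|-b \le \norm{T}_2 .
\]
Taking the supremum over $\ell$, we obtain $\varphi(x) \le \norm{T}_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Write $F=E+x$ with $x \in E^\perp$ and $|x| \le \alpha$. By Proposition \ref{prop: main} and Lemma \ref{lem: level}, $f(x) \ge e^{-\tau_m}f(0)$, which is the first inequality. For the second one, note that $\E|X|^2=d\kappa\alpha^2 \le m/12$ by \eqref{eq: variance}. Since $f \le f(0)$, Jensen's inequality yields
\[
 f(0)=\int_{E^\perp} f(0)\,e^{-\pi|y|^2}\,dy \ge \E e^{-\pi|X|^2} \ge e^{-\pi m/12}. \qedhere
\]
\end{proof}

\begin{remark}
The product structure of the cube was used only in \eqref{eq: variance}. The same proof shows that $f(x) \ge e^{-\tau_d}f(0)$ for $|x| \le 1/2$ whenever $f$ is an even, upper semicontinuous, log-concave density on $\R^d$ with covariance $\frac1{12}I_d$. In this class, the constant is optimal. Indeed, let $f(y)$ be proportional to $\exp(-2\tau_d\norm{y}_\infty)$. Then $L_t$ is a cube of side $t/\tau_d$ and $\E T^2=\tau_d^2$, so the covariance is $\frac1{12}I_d$, and equality holds at $x=e_1/2$.
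\end{remark}

\section{Better constants for hyperplanes} \label{sec: hyperplane}

In codimension one, the level sets are intervals or discs. This allows us to show that $\norm{T}_2$ can be large only if $f(0)$ is large as well.

\begin{proof}[Proof of Theorem \ref{thm: hyperplane}]
We keep the notation of Section \ref{sec: all} with $E=a^\perp$, so that $m=k$ and $A_\K(a,1)=f(\alpha a)$. The density $f$ is at least $f(\alpha a)$ on the set $\{y \in E^\perp \mid |y| \le \alpha\}$, which has volume $1$. This proves the upper bound.

Let $\alpha r(t)$ be the radius of $L_t$. Put $p=k+2$, $\sigma=\norm{T}_2$ and $d\nu=f(0)e^{-t}\,dt$ on $(0,\infty)$. Then $\vol_k(L_t)=r(t)^k$ and $\int_{L_t}|y|^2\,dy=\kappa\alpha^2 r(t)^p$. Thus $T$ has the distribution $r^k\,d\nu$, while \eqref{eq: variance} and \eqref{eq: layers} show that $\int r^p\,d\nu=1$. By H\"older's inequality, for any measurable $h \ge 0$,
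\[
 \E h(T)^2=\int h^2 r^k\,d\nu
 \le \left(\int h^p\,d\nu\right)^{2/p}\left(\int r^p\,d\nu\right)^{k/p}
 =\left(\int h^p\,d\nu\right)^{2/p}.
\]
Choosing $h(t)=1$ and $h(t)=t$, we get
\[
 f(0) \ge 1 \qquad \text{and} \qquad f(0) \ge (\sigma/c)^p, \quad \text{where } c:=(p!)^{1/p}.
\]
By Proposition \ref{prop: main},
\[
 A_\K(a,1) \ge \max\big(1,(\sigma/c)^p\big)\,e^{-\sigma}.
\]
As a function of $\sigma$, the right hand side decreases on $[0,c]$ and increases on $[c,p]$. Since $\sigma \le \tau_k<p$ by Lemma \ref{lem: level}, it follows that $A_\K(a,1) \ge e^{-c}$. This equals $\exp(-6^{1/3}) \simeq 0.1625$ for $\K=\R$ and $\exp(-24^{1/4}) \simeq 0.1093$ for $\K=\C$.
\end{proof}

\begin{remark}
As computed in \cite[Remark 6.1]{KR}, for $a=n^{-1/2}(1,\ldots,1)$ and $n \to \infty$ the volume $A_\K(a,1)$ tends to $\sqrt{6/(\pi e^3)} \simeq 0.3084$ if $\K=\R$ and to $2/e^2 \simeq 0.2707$ if $\K=\C$. The lower bounds of Theorem \ref{thm: hyperplane} are therefore within the factors $1.9$ and $2.5$, respectively, of the optimal ones.
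\end{remark}

\end{document}
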